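\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bR}{\mathbf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bn}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
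\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Quasilinear geometric optics with boundary amplification:\\ the sharp amplitude threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weakly stable hyperbolic boundary problems of class WR. They are forced on the boundary by a wavetrain of wavelength $\eps$ and amplitude $\eps^\kappa$ whose frequency is a zero of the Lopatinskii determinant, so the expected response has the amplified size $\eps^{\kappa-1}$. Coulombel, Gu\`es and Williams justified this picture for semilinear systems with $\kappa=2$, and conjectured that it holds for quasilinear systems with $\kappa=3$. We prove the conjecture and show that both exponents are sharp.

At or below the critical amplitude, exact solutions exist and converge to the leading profile for as long as that profile stays regular. No smallness, nonresonance or small divisor condition is needed, and the proof uses neither a singular pseudodifferential calculus nor a Nash--Moser theorem. For each larger amplitude with $\kappa>1$, we construct a strictly hyperbolic system and smooth data whose exact solutions are not bounded by any power of $1/\eps$ on any time interval. This includes the scaling $\kappa=2$ of the Mach stem expansions, in a case where approximate solutions of every order exist.
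\end{abstract}

\tableofcontents

\section{Introduction and main results}

A hyperbolic boundary problem is weakly stable when it has no exponentially growing modes but violates the uniform Lopatinskii condition. If the violation occurs at a hyperbolic frequency $\beta$, a boundary oscillation of frequency $\beta/\eps$ is amplified by a factor $1/\eps$. In this paper we determine the range of amplitudes in which nonlinear geometric optics describes this amplification for all such systems.

Let $d\ge2$ and $x=(x',x_d)=(t,y,x_d)$. In $x_d\ge0$ we consider the $N\times N$ problem
\begin{equation}\label{main}
\begin{split}
&\partial_tv+\sum_{j=1}^dB_j(v)\,\partial_jv+f_0(v)=0,\\
&\psi(v)=\eps^\kappa\,G\Big(x',\frac{\beta\cdot x'}\eps\Big)\quad\text{on }x_d=0,\\
&v=0\text{ and }G=0\text{ in }t<0.
\end{split}
\end{equation}
The coefficients are real and smooth near $v=0$, we have $f_0(0)=0$ and $\psi(0)=0$, and $G(x',\theta)$ is $2\pi$-periodic in $\theta$. The problem is \emph{semilinear} if the $B_j$ are constant. There are two questions.

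\smallskip
(1) Does \eqref{main} have a solution $v_\eps$ on a time interval independent of $\eps$?

(2) Is $\eps^{1-\kappa}v_\eps$ close in $L^\infty$ to the leading term of the WKB expansion?
\smallskip

Amplification was discovered by Majda and Rosales \cite{MR} and Artola and Majda \cite{AM}, through formal expansions for quasilinear problems with $\kappa=2$. Coulombel and Gu\`es \cite{CG} answered both questions for linear problems. Coulombel, Gu\`es and Williams \cite{CGW} answered them for semilinear problems with $\kappa=2$, for small data or short time; see \cite{CW1} for pulses. At the end of the introduction of \cite{CGW} they conjectured the same result for quasilinear problems with $\kappa=3$.

Later work on quasilinear problems concerns $\kappa=2$. Coulombel and Williams \cite{CW2} constructed approximate solutions of arbitrary order under a nonresonance and small divisor condition. They left open whether exact solutions stay close, and expected the answer to depend on the system. For a linear model with large oscillatory coefficients, Williams \cite{W2} proved uniform estimates under structural conditions and gave examples of multiple amplification. Kilque \cite{Ki} showed, on simplified models of the profile equations, that a second boundary frequency can destabilize the expansion. We know of no earlier answer to (1) or (2) for quasilinear problems.

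We show that everything is decided by the exponent
\[
\kappa_c:=2\ \text{ for semilinear problems},\qquad \kappa_c:=3\ \text{ for quasilinear problems}.
\]

\subsection{Assumptions}

\begin{assumption}\label{A1}
For $v$ near $0$ and $\xi\in\R^d\setminus0$, the eigenvalues of $\sum\xi_jB_j(v)$ are real and semisimple, with multiplicities independent of $(v,\xi)$.
\end{assumption}

\begin{assumption}\label{A2}
The matrix $B_d(0)$ is invertible and has $p$ positive eigenvalues, $1\le p\le N-1$. The matrix $B:=d\psi(0)$ has size $p\times N$ and rank $p$.
\end{assumption}

After multiplication by $B_d^{-1}$, the interior equation reads
\[
\partial_dv+\sum_{j=0}^{d-1}A_j(v)\partial_jv+f(v)=0,\qquad \partial_0=\partial_t.
\]
For $\zeta=(z,\eta)$, with $z=\tau-i\gamma$ and $\gamma\ge0$, put
\[
\cA(v,\zeta):=-i\Big(zA_0(v)+\sum_{j=1}^{d-1}\eta_jA_j(v)\Big),\qquad \Sigma:=\{|\zeta|=1,\ \gamma\ge0\}.
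\]
For $\gamma>0$ the stable subspace $\E^s(\zeta)$ of $\cA(0,\zeta)$ has dimension $p$, and it extends continuously to $\Sigma$ \cite{K,M1}.

The hyperbolic region $\cH$ is the set of real $\zeta$ at which $\cA(0,\zeta)$ is diagonalizable with imaginary eigenvalues. Near $v=0$ and a point of $\cH$, the eigenvalues $i\omega_m(v,\zeta)$ of $\cA$ are semisimple and have constant multiplicity. The $\omega_m$ and the eigenprojectors $P_m(v,\zeta)$ are smooth, holomorphic in $z$, and real for $\gamma=0$, and $\partial_\tau\omega_m\ne0$ (see \cite{M1,CG}). The index $m$ is \emph{incoming} if $\partial_\tau\omega_m<0$ and \emph{outgoing} otherwise. The incoming eigenspaces span $\E^s$. If $E_0$ is a real basis of $\E^s$ at the given point, we set
\[
E(v,\zeta):=\sum_{m\text{ incoming}}P_m(v,\zeta)E_0,\qquad \Delta(\zeta):=\det\big(BE(0,\zeta)\big).
\]

\begin{assumption}\label{A3}
The set $\Upsilon:=\{\zeta\in\Sigma:\ker B\cap\E^s(\zeta)\ne\{0\}\}$ is contained in $\cH$, and $\partial_\tau\Delta\ne0$ at each of its points. Moreover $\beta/|\beta|\in\Upsilon$.
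\end{assumption}

This is the class WR of \cite{BRSZ}. The weak stability hypotheses of \cite{CGW} imply it, because they give $|\Delta|\ge c\gamma$ near $\Upsilon$. Note that Assumption \ref{A3} involves only the problem linearized at $v=0$.

Written without arguments, $\omega_m$, $\nabla\omega_m$ (the gradient in $(\tau,\eta)$) and $P_m$ are evaluated at $(0,\beta)$. The phases are $\phi_m:=\beta\cdot x'+\omega_mx_d$, and $\cI$, $\cO$ are the sets of incoming and outgoing indices. Since $\partial_\tau\Delta(\beta)\neq0$, the space $\ker B\cap\E^s(\beta)$ is spanned by one real vector $e$, and $B\,\E^s(\beta)$ is the kernel of one real row vector $\ell$.

\subsection{Main results}

Let $\T=\R/2\pi\Z$ and
\[
b\Omega_T:=\{(x',\theta)\in\R^d\times\T:t<T\},\qquad \Omega_T:=b\Omega_T\times\{x_d\ge0\}.
\]
As in \cite{W1,CGW}, let $E^k_T:=C_b(x_d;H^k(b\Omega_T))\cap L^2(x_d;H^{k+1}(b\Omega_T))$. The leading profile is determined by a scalar function $a(x',\theta)$ of mean zero in $\theta$, which solves the amplitude equation \eqref{amp} below. With $D_0:=df(0)$ and $D_m:=P_mD_0P_m$, the profile is
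\begin{equation}\label{sigma}
\begin{split}
\sigma_m(x,\theta)&:=a(x'+x_d\nabla\omega_m,\theta)\,e^{-x_dD_m}P_me,\qquad m\in\cI,\\
U^0_\eps(x,\theta)&:=\sum_{m\in\cI}\sigma_m\Big(x,\theta+\frac{\omega_mx_d}\eps\Big).
\end{split}
\end{equation}

\begin{theo}\label{T1}
Make Assumptions \ref{A1}--\ref{A3} and let $\kappa\ge\kappa_c$. Let $s>(d+7)/2$ be an integer, let $T_0>0$, and let $G\in H^{s+1}(b\Omega_{T_0})$ vanish in $t<0$.

\emph{(a)} There is $c>0$, independent of $G$, such that \eqref{amp} has a unique solution $a\in H^s(b\Omega_T)$ whenever $T\le T_0$ and $\|G\|_{H^{s+1}(b\Omega_T)}\le c$. In particular this holds for every $G$ if $T$ is small. If $\kappa>\kappa_c$, or if $\kappa=3$ and no two incoming phases resonate with an outgoing one, then \eqref{amp} is linear and one can take $T=T_0$ for every $G$.

\emph{(b)} Let $T\le T_0$ be \emph{any} time for which \eqref{amp} has a solution in $H^s(b\Omega_T)$. Then for small $\eps$ the singular system \eqref{sing} has a unique solution $U_\eps\in E^{s-1}_T$. It is bounded uniformly in $\eps$, and
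\[
\lim_{\eps\to0}\ \sup_{x_d\ge0}\|U_\eps-U^0_\eps\|_{H^{s-1}(b\Omega_T)}=0.
\]
Consequently $v_\eps(x):=\eps^{\kappa-1}U_\eps(x,\beta\cdot x'/\eps)$ is a classical solution of \eqref{main} in $t<T$, and
\[
\lim_{\eps\to0}\Big\|\eps^{1-\kappa}v_\eps-\sum_{m\in\cI}\sigma_m\Big(x,\frac{\phi_m}\eps\Big)\Big\|_{L^\infty(t<T)}=0.
\]
\end{theo}

The quasilinear case $\kappa=3$ is the conjecture of \cite{CGW}. The semilinear case $\kappa=2$ contains the main theorem of that paper and extends it to the whole lifespan of the profile. It also lowers the regularity required of $G$ by $6d+12$ derivatives, for instance from $H^{30}$ to $H^6$ when $d=2$.

\begin{theo}\label{T2}
Consider either the semilinear or the quasilinear class, and let $1<\kappa<\kappa_c$. In that class there is a strictly hyperbolic $6\times6$ problem \eqref{main}, with $d=2$ and a linear boundary condition, that satisfies Assumptions \ref{A1}--\ref{A3} and has the following properties.

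\emph{(a)} The phases are nonresonant and Diophantine. That is, for some $c,C>0$ we have $|\sum_k\alpha_k(\omega_k-\omega_m)|\ge c|\alpha|^{-C}$ for every $m$ and every $\alpha\in\Z^6$ with at least two nonzero entries.

\emph{(b)} There is $G\in C_c^\infty(\R^2\times\T)$, of mean zero in $\theta$ and arbitrarily small in any given Sobolev norm, such that \eqref{main} has for each $\eps$ a unique solution $v_\eps\in H^\infty(t<1)$, and
\[
\limsup_{\eps\to0}\ \eps^n\,\|v_\eps\|_{L^\infty(t<T)}=+\infty\qquad\text{for all }n\in\mathbb N\text{ and all }T\in(0,1].
\]
\end{theo}

In the quasilinear example $f_0=0$ and the $B_j$ are affine. When $\kappa=2$, property (a) shows that it meets the hypotheses of the wavetrain theorem of \cite{CW2}. It therefore has approximate solutions of size $O(\eps)$ and of every order of accuracy, and none of them is close to the exact solution.

\subsection{Exact solutions and singular systems}

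Following \cite{JMR,W1,CGW}, we look for $v=\eps^{\kappa-1}U(x,\beta\cdot x'/\eps)$. Put
\[
\nabla:=(\partial_{x'},\partial_\theta),\qquad L:=\partial_d+\sum_{j<d}A_j(0)\partial_j+D_0,\qquad
\cL_\eps:=L+\frac1\eps\sum_{j<d}\beta_jA_j(0)\,\partial_\theta .
\]
The nonlinear terms are
\begin{align*}
\ba(U)\cdot\nabla W&:=\eps^{-2}\sum_{j<d}\big(A_j(\eps^{\kappa-1}U)-A_j(0)\big)(\eps\partial_j+\beta_j\partial_\theta)W,\\
\bff(U)&:=\eps^{-\kappa}\big(f(\eps^{\kappa-1}U)-\eps^{\kappa-1}D_0U\big),\\
\bg(U)&:=\eps^{-\kappa}\big(\psi(\eps^{\kappa-1}U)-\eps^{\kappa-1}BU\big).
\end{align*}
With $\cN(U):=\ba(U)\cdot\nabla U+\bff(U)$, the singular system is
\begin{equation}\label{sing}
\begin{split}
&\cP_1(U):=\eps^{-1}\cL_\eps U+\cN(U)=0,\\
&\cP_2(U):=\big(\eps^{-1}BU+\bg(U)\big)|_{x_d=0}=G,\qquad U=0\text{ in }t<0.
\end{split}
\end{equation}
When $\kappa\ge\kappa_c$, the functions $\ba,\bff,\bg$ converge in $C^\infty_{loc}$ as $\eps\to0$. Thus $\cN$ and $\bg$ have limits $\cN_0$ and $\bg_0$, which are quadratic, and $\cN_0$ contains no derivative other than $\partial_\theta$. Both limits vanish if $\kappa>\kappa_c$, and $\bg_0=0$ if $\kappa=3$.

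No special calculus is needed for \eqref{sing}. For fixed $\vartheta\in\T$, the substitution
\begin{equation}\label{shift}
U^\vartheta(x):=U(x,\vartheta+\beta\cdot x'/\eps)
\end{equation}
turns $\partial_j+\beta_j\partial_\theta/\eps$ into $\partial_j$, and $\int\|U^\vartheta\|_{L^2}^2\,d\vartheta=\|U\|^2_{L^2}$. So the $L^2$ estimate for the singular problem is an average of estimates for ordinary problems. In the quasilinear case their coefficients depend on $\eps^{\kappa-1}U^\vartheta$, which is bounded in $W^{2,\infty}$ when $\kappa\geq3$.

\subsection{Derivation of the leading profile equations}\label{S:prof}

We follow \cite{CG,CGW}. Let $\xi$ stand for $x_d/\eps$, and consider profiles that are finite sums of modes $V_{k,\lambda}(x)e^{i(k\theta+\lambda\xi)}$ with $(k,\lambda)\in\Z\times\R$. On such profiles $\cL_\eps=\eps^{-1}\cL_0+L$, where $\cL_0$ acts on the mode $(k,\lambda)$ by $i\sum_m(\lambda-k\omega_m)P_m$. Define $\bE$ and $\bR$ on that mode by
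\[
\bE:=\sum_{m:\,\lambda=k\omega_m}P_m,\qquad \bR:=\sum_{m:\,\lambda\ne k\omega_m}\frac{P_m}{i(\lambda-k\omega_m)},
\]
so that $\cL_0\bR=I-\bE$. Let $\bE_m$ be the part of $\bE$ that acts on the modes $(k,k\omega_m)$ with $k\ne0$. The ansatz $V^0+\eps V^1+\eps^2V^2$ leads to
\begin{equation}\label{casc}
\begin{split}
&\cL_0V^0=0,\qquad \cL_0V^1+LV^0=0,\qquad \cL_0V^2+LV^1+\cN_0(V^0)=0,\\
&BV^0=0,\qquad BV^1+\bg_0(V^0)=G\qquad\text{on }x_d=\xi=0 .
\end{split}
\end{equation}

On the range of $P_m$ one has $P_mL=X_m:=\partial_d-\nabla\omega_m\cdot\partial_{x'}+D_m$; this is Lax's lemma. Hence $V^0=\sum_{m\in\cI}\sigma_m(x,\theta+\omega_m\xi)$, with $\sigma_m$ as in \eqref{sigma}, satisfies $\cL_0V^0=0$, $\bE LV^0=0$ and $BV^0|_{x_d=\xi=0}=0$ for every $a$. We take
\begin{equation}\label{V1}
V^1=-\bR LV^0+\underline V(x)+\sum_m\tau_m(x,\theta+\omega_m\xi),
\end{equation}
where $\tau_m=P_m\tau_m$ has mean zero. The third equation in \eqref{casc} is solvable if $\bE(LV^1+\cN_0(V^0))=0$. For $m\in\cO$ this means
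\begin{equation}\label{tau}
X_m\tau_m=-\bE_m\cN_0(V^0),\qquad\tau_m=0\text{ in }t<0,
\end{equation}
which determines $\tau_m$.

The right side of \eqref{tau} comes from the \emph{resonances}
\[
n\omega_j+n'\omega_{j'}=(n+n')\omega_m,\qquad j\neq j'\in\cI,\quad m\in\cO,
\]
where $n>0$ and $n'$ are coprime integers. There are finitely many of these, and in each of them $n$, $n'$ and $n+n'$ are nonzero. Write $a=\sum a_ke^{ik\theta}$ and integrate \eqref{tau} along characteristics. This gives $\ell B\sum_{m\in\cO}\tau_m|_{x_d=0}=Q(a,a)$, where $Q(a,\tilde a)$ is a sum over the resonances of terms
\begin{equation}\label{Q}
\sum_{l\ne0}e^{il(n+n')\theta}\int_0^\infty\big(\alpha_0(r)+il\alpha_1(r)\big)\,a_{ln}(x'+r\mathbf w)\,\tilde a_{ln'}(x'+r\mathbf w')\,dr .
\end{equation}
Here $\alpha_0$ and $\alpha_1$ are smooth. The vectors $\mathbf w=\nabla\omega_j-\nabla\omega_m$ and $\mathbf w'=\nabla\omega_{j'}-\nabla\omega_m$ have negative time components.

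The oscillating part of the last equation in \eqref{casc} can be solved for the traces of the incoming $\tau_m$ exactly when $\ell$ annihilates its other terms. Put
\[
R_m:=\sum_{m'\ne m}\frac{P_{m'}}{\omega_m-\omega_{m'}},\qquad
\mu_j:=\sum_{m\in\cI}\ell BR_mA_j(0)P_me,\qquad \mu:=\sum_{m\in\cI}\ell BR_mD_0P_me .
\]
Since $R_mP_m=0$, we have $\partial_\theta\,\ell B\bR LV^0=(\sum_j\mu_j\partial_j+\mu)a$ on the boundary. The solvability condition is therefore the \emph{amplitude equation}
\begin{equation}\label{amp}
\sum_{j<d}\mu_j\partial_ja+\mu a-\ell\bg_0(e)\,\partial_\theta(a^2)-\partial_\theta Q(a,a)=-\ell\,\partial_\theta G,\qquad a=0\text{ in }t<0 .
\end{equation}

\subsection{Remarks on the proofs}

Section \ref{S2} proves the estimate with loss of one derivative for WR problems with variable coefficients. Estimates of this form go back to Coulombel \cite{C1} and Coulombel and Secchi \cite{CS1}. From them we take the idea of decoupling the outgoing modes at order zero and estimating them in $H^1$. We replace their transported weights by monotone cutoffs, as in H\"ormander's proof of propagation of singularities \cite{H}.

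In the higher order estimates we keep the top order commutators in the operator, as in \cite{CS2}. The nonlinear a priori estimate then loses a derivative only on $G$. This lets us construct solutions in Section \ref{S4} by linearizing around a delayed mollification of the unknown, in the spirit of Tonelli's method for differential equations. Small divisors are avoided by trigonometric approximation, as in \cite{JMR,CGW}.

Theorem \ref{T2} is proved in Section \ref{S5}. The amplified wave couples two other critical frequencies through a closed loop of resonances and boundary amplifications. The loop produces growth at the rate $\eps^{-(\kappa_c-\kappa)/2}$, and the tails of the Fourier transform of a generic smooth $G$ excite it. Chains of resonances and amplifications appear in \cite{W2,Ki}. The passage from growing modes to a fixed smooth datum is modelled on the Lax--Mizohata argument.

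\begin{rem}
Theorem \ref{T2} rules out a general justification theorem for $1<\kappa<\kappa_c$. It does not decide particular systems. The Euler problems of \cite{MR,AM} with $\kappa=2$ remain open, and the linear estimates of \cite{W2} suggest that some systems are stable in that scaling.
\end{rem}

\section{Estimates for the linearized problem}\label{S2}

\subsection{The basic estimate}

We use the paradifferential calculus recalled in Appendix \ref{App}. Let $\Lambda=|\zeta|$. We write $\langle u\rangle_\sigma=\|\Lambda^\sigma u\|_{L^2(\R^d)}$, taken at $x_d=0$ unless stated otherwise, and $|u|_\sigma$ for the $L^2$ norm in $x_d$ of this quantity. The symbol $O(\sigma)$ denotes an operator of order $\sigma$.

The unknown $u$ consists of $n$ vectors of $\mathbb C^N$. The symbol $\cA=\cA(v(x),\zeta)$ and the real boundary matrix $b(x')$ act on each of them separately, while $D$ is a full matrix. We assume
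\begin{equation}\label{small}
\begin{split}
&\|v\|_{L^\infty}+\int_0^\infty\|\partial_{x'}v(\cdot,x_d)\|_{L^\infty}\,dx_d+\|b-B\|_{L^\infty}\le\delta_0,\\
&\|v\|_{W^{2,\infty}}+\|b\|_{W^{1,\infty}}\le K .
\end{split}
\end{equation}

\begin{prop}\label{basic}
There is $\delta_0>0$ with the following property. Suppose that \eqref{small} holds, and that $D$ and $\partial_dD$ are bounded in $\Gamma^0_1$ and $\Gamma^0_0$ respectively. Then there are $C$ and $\gamma_0$, depending only on these bounds and on $n$, such that for $\gamma\ge\gamma_0$ and $u\in H^2$,
\begin{equation}\label{est}
\gamma|u|_0^2+\langle u\rangle_0^2\le C\Big(\frac{|F|_1^2}{\gamma^3}+\frac{\langle T_bu\rangle_1^2}{\gamma^2}\Big),\qquad F:=\partial_du-T_\cA u+T_Du .
\end{equation}
\end{prop}

The estimate is unchanged if $O(-1)u$ is added to $F$ or to $T_bu$, since such terms are absorbed for large $\gamma$.

\begin{proof}
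By density we may take $u$ smooth. Steps 1--3 are carried out near a fixed point $\zeta_0\in\Upsilon$. Put $\varrho(\zeta):=r^{-2}\big|\zeta/|\zeta|-\zeta_0\big|^2$, with $r$ so small that the $\omega_m$ and $P_m$ are smooth on $\{\varrho\le6\}$.

\textbf{1. Decoupling an outgoing mode.} Fix an outgoing index $m$. We can write $i\omega_m=\gamma\omega'+i\omega''$, where $\omega'\ge c>0$ and $\omega''$ are real and homogeneous of degrees $0$ and $1$. Extend $\omega'$ and $\omega''$ to all $\zeta$ with these properties, and call the resulting symbol $i\omega$. By (P2) and (P4),
\begin{equation}\label{gard}
\re(T_{i\omega}w,w)\ge c'\gamma\,\|w\|_{L^2(\R^d)}^2\qquad\text{for large }\gamma.
\end{equation}

Let $\tilde\chi(\zeta)$ equal $1$ on $\{\varrho\le4\}$ and be supported in $\{\varrho\le5\}$. With $\xi'=(\tau,\eta)$, set
\begin{align*}
Q_0&:=\tilde\chi P_m,\\
J&:=\partial_dQ_0-i\partial_{\xi'}Q_0\cdot\partial_{x'}\cA-Q_0D-\partial_{\xi'}\omega\cdot\partial_{x'}Q_0,\\
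Q_{-1}&:=-J\sum_{m'\ne m}(i\omega_{m'}-i\omega_m)^{-1}P_{m'} .
\end{align*}
Then $J\in\Gamma^0_1$, $Q_{-1}\in\Gamma_1^{-1}$ and $\partial_dQ_{-1}\in\Gamma^{-1}_0$. We also have $Q_0\cA=i\omega Q_0$ and $Q_{-1}(\cA-i\omega)=-J(I-P_m)$.

Let $w:=T_{Q_0+Q_{-1}}u$. Apply (P3) to $T_{Q_0}T_\cA$ and $T_{i\omega}T_{Q_0}$, and (P2) to all other products. This gives
\[
\partial_dw-T_{i\omega}w-T_Jw=T_{J+Q_{-1}(\cA-i\omega)-JQ_0}\,u+O(0)F+O(-1)u .
\]
The symbol on the right equals $J':=(1-\tilde\chi)JP_m$, which vanishes on $\{\varrho\le4\}$. Thus
\begin{equation}\label{weq}
\partial_dw=T_{i\omega}w+T_Jw+T_{J'}u+F',\qquad |F'|_1\le C(|F|_1+|u|_0).
\end{equation}

\textbf{2. The outgoing trace gains a derivative.} Choose smooth functions $X$ and $Y$ on $\R$ such that $X=1$ on $(-\infty,1]$, $X=0$ on $[2,\infty)$, and $XX'=-Y^2$. For example, on $(1,2)$ take $X(r)=\exp(-\int_1^rg^2)$ and $Y=gX$, with $g(r)=e^{-1/(r-1)}/(2-r)$.

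The symbol $q:=\partial_{\xi'}\varrho\cdot\partial_{x'}\omega$ lies in $\Gamma^0_1$. By (P1), at each $x_d$,
\[
\|T_q\|_{L^2\to L^2}\le C_1\|\partial_{x'}v(\cdot,x_d)\|_{L^\infty},
\]
with $C_1$ independent of $K$. Put $k(x_d):=C_1\int_0^{x_d}\|\partial_{x'}v\|_{L^\infty}$, and require $C_1\delta_0\le1$, so that $0\le k\le1$. Consider the Fourier multipliers
\[
M_1:=\Lambda X(\varrho-k),\qquad M_{1/2}:=\Lambda^{1/2}X(\varrho-k-1).
\]
Both are supported in $\{\varrho\le4\}$.

Let $M=M_\sigma=\Lambda^\sigma X$ be either of them, with the argument of $X$ and $Y$ understood. We work at fixed $x_d$, with $L^2(\R^d)$ norms. First,
\begin{equation}\label{good}
\re\big((\partial_dM)w,Mw\big)=k'\,\|\Lambda^\sigma Yw\|^2 .
\end{equation}
Next, (P2) and (P3) give
\begin{gather*}
MT_{i\omega}=T_{i\omega}M+T_q\Lambda^\sigma X'+O(0)M+O(\sigma-1),\\
MT_J=T_JM+O(\sigma-1),\qquad MT_{J'}=O(\sigma-1).
\end{gather*}
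By (P2) again, the operators $\Lambda^\sigma XT_q\Lambda^\sigma X'$ and $-\Lambda^\sigma YT_q\Lambda^\sigma Y$ differ by $O(2\sigma-1)$. When $\sigma=1$, neither changes if it is composed on both sides with $X(\varrho-k-1)$, which equals $1$ on the support of $M_1$. Therefore
\begin{equation}\label{bad}
\big|(T_q\Lambda^\sigma X'w,Mw)\big|\le k'\,\|\Lambda^\sigma Yw\|^2+C\mathcal E_\sigma,
\end{equation}
where $\mathcal E_{1/2}:=\|w\|^2$ and $\mathcal E_1:=\|M_{1/2}w\|^2$.

The term \eqref{good} compensates the first term on the right of \eqref{bad}. With \eqref{gard} and \eqref{weq} we obtain, for large $\gamma$,
\[
\frac d{dx_d}\|Mw\|^2\ge c'\gamma\|Mw\|^2-\frac C\gamma\big(\|\Lambda F'\|^2+\|u\|^2\big)-C\mathcal E_\sigma .
\]
Integrate over $x_d>0$, first with $\sigma=1/2$ and then with $\sigma=1$. This yields $\langle M_1w\rangle_0^2\le C(\gamma^{-1}|F|_1^2+|u|_0^2)$. At $x_d=0$ we have $M_1w=\Lambda T_{X(\varrho)P_m}u+O(0)u$. Hence
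\begin{equation}\label{out}
\langle T_{X(\varrho)P_m}u\rangle_1^2\le C\big(\gamma^{-1}|F|_1^2+|u|_0^2+\langle u\rangle_0^2\big)\qquad(m\text{ outgoing}).
\end{equation}

\textbf{3. Boundary estimate near $\zeta_0$.} The function $\det(bE(v,\zeta))$ is holomorphic in $z$ and real for real $z$. It has a simple zero in $z$ at $(v,b,\zeta)=(0,B,\zeta_0)$. If $r$ and $\delta_0$ are small, it is therefore a nonvanishing multiple of $z-\tau_*(v,b,\eta)$, with $\tau_*$ \emph{real} and smooth. Put $\rho:=\gamma+i(\tau-\tau_*)$, and extend $\tau_*$ as a real symbol of degree one.

By Cramer's rule, $Z:=\rho\,E(bE)^{-1}$ is smooth and of degree one. The matrix $\rho I-Zb$ vanishes on the range of $E$, so
\[
\rho I=Zb+\sum_{m\text{ outgoing}}(\rho I-Zb)P_m .
\]
Let $\chi_0(\zeta)\geq0$ equal $1$ near $\zeta_0$ and be supported in $\{\varrho<1\}$. By (P2),
\[
T_\rho\chi_0u=O(1)\,T_bu+\sum_{m\text{ outgoing}}O(1)\,T_{X(\varrho)P_m}u+O(0)u,
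\]
and $\re T_\rho\ge\gamma-C$. Pair this identity with $\chi_0u$ and use \eqref{out}. We get
\begin{equation}\label{crit}
\gamma^2\langle\chi_0u\rangle_0^2\le C\big(\langle T_bu\rangle_1^2+\gamma^{-1}|F|_1^2+|u|_0^2+\langle u\rangle_0^2\big).
\end{equation}
Since $\Upsilon$ is compact, a finite sum $\chi$ of such cutoffs satisfies $\chi\ge1$ on $\Upsilon$. The estimate \eqref{crit} holds with $\chi$ in place of $\chi_0$.

\textbf{4. Conclusion.} At every point of $\Sigma$, the map $u\mapsto(Bu,\chi u)$ is injective on $\E^s$. Apply (K) of Appendix \ref{App}, and patch the local symmetrizers by a partition of unity made of squares. For small $\delta_0$ we obtain a Hermitian symbol $R(v,\zeta)$ of degree zero such that
\[
R+C(b^*b+\chi^2)\ge c,\qquad \re(R\cA)=\sum_l\big(\gamma\,W_l^*W_l+\Lambda\,\widetilde W_l^*\widetilde W_l\big).
\]
Here $W_l$ and $\widetilde W_l$ have degree zero, and $\sum_l(W_l^*W_l+\widetilde W_l^*\widetilde W_l)\ge c$.

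Let $S=\re T_R$. By (P2) and (P4), for large $\gamma$ we have $\re(ST_\cA u,u)\ge c'\gamma\|u\|^2$ at each $x_d$. At $x_d=0$ we have $(Su,u)\ge c'\langle u\rangle_0^2-C\langle T_bu\rangle_0^2-C\langle\chi u\rangle_0^2$. Integration of $\partial_d(Su,u)$ now gives
\[
\gamma|u|_0^2+\langle u\rangle_0^2\le C\big(\gamma^{-1}|F|_0^2+\langle T_bu\rangle_0^2+\langle\chi u\rangle_0^2\big).
\]
Insert \eqref{crit}, use $\Lambda\ge\gamma$, and absorb $C\gamma^{-2}(|u|_0^2+\langle u\rangle_0^2)$ on the left.
\end{proof}

\subsection{Well-posedness of the linearized equations}

Consider, in $t<T$, the problem
\begin{equation}\label{lin}
\partial_du+\sum_{j<d}A_j(v)\partial_ju+Du=f,\qquad bu|_{x_d=0}=g,\qquad u=0\text{ in }t<0 .
\end{equation}
The next proof is the usual duality argument; compare \cite{C2,BS}.

\begin{prop}\label{wp}
Assume \eqref{small} in $t<T$, with a smaller $\delta_0$, and assume $\|D\|_{W^{1,\infty}}\le K$.

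\emph{(a)} Suppose that $v,b,D$ have bounded derivatives of all orders, and that $f,g\in H^\infty$ vanish in $t<t_0$, where $t_0\ge0$. Then \eqref{lin} has a unique solution $u\in H^\infty$, and $u$ vanishes in $t<t_0$. It depends continuously on $(f,g)$, and smoothly on any parameters on which the coefficients and data depend smoothly.

\emph{(b)} For $\gamma\ge\gamma_0(K)$, every solution $u\in H^2$ satisfies, with $L^2$ norms over $t<T$,
\[
\gamma\|e^{-\gamma t}u\|^2+\|e^{-\gamma t}u|_{x_d=0}\|^2\le C(K)\Big(\frac{\|e^{-\gamma t}\partial_{x'}f\|^2}{\gamma^3}+\frac{\|e^{-\gamma t}\partial_{x'}g\|^2}{\gamma^2}\Big).
\]
\end{prop}

We shall often use that functions vanishing in $t<0$ satisfy
\begin{equation}\label{poinc}
\gamma\|e^{-\gamma t}f\|_{L^2(t<T)}\le\|e^{-\gamma t}\partial_tf\|_{L^2(t<T)} .
\end{equation}

\begin{proof}
Suppose first that the coefficients are smooth. Extend $v$, $b-B$ and $D$ to all $t$ by Seeley's operator, so that they vanish for $t\ge T+1$. This changes the bounds by a universal factor.

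\textbf{1. Other Sobolev levels.} By (P5), the estimate \eqref{est} applies to $e^{-\gamma t}u$ and the differential problem. For $\sigma\in\R$, conjugation by $\Lambda^\sigma$ adds $i\Lambda^{-\sigma}\partial_{\xi'}\Lambda^\sigma\cdot\partial_{x'}\cA$ to $D$, up to $O(-1)$ errors in the interior and on the boundary. So \eqref{est} holds with all indices shifted by $\sigma$, provided $\gamma\ge\gamma_\sigma$. For constant coefficients $\gamma_\sigma$ does not depend on $\sigma$.

\textbf{2. The dual problem.} The adjoint problem has symbol $-\cA^*$, whose stable subspace is $(\E^s)^\perp$. Its boundary condition is $w\in(\ker b)^\perp$. Up to nonvanishing factors, the modulus of a Lopatinskii determinant is the product of the sines of the principal angles between the two subspaces. This product is unchanged on passing to orthogonal complements. So the two determinants have the same zeros, with the same order in $\gamma$. After reversing time, the adjoint problem thus satisfies the hypotheses of Proposition \ref{basic}, and Step 1 applies to it.

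Lift $g$ to reduce to $g=0$. The Hahn--Banach theorem and the dual estimate at level $-\sigma-1$ then give a solution $u_\gamma\in e^{\gamma t}L^2(x_d;H^\sigma)$, for every $\sigma\geq2$ and all large $\gamma$. Normal derivatives are recovered from the equation.

\textbf{3. Causality.} Let the data be smooth and supported in a bounded interval of time. If $|\gamma-\gamma'|\le1$, the function $(1+e^{(\gamma'-\gamma)t})^{-1}(u_\gamma-u_{\gamma'})$ lies in $e^{\gamma t}H^2$. It solves a homogeneous problem in which $D$ is changed by a uniformly bounded Lipschitz term. It therefore vanishes, and $u_\gamma=u$ is independent of large $\gamma$ and of $\sigma$. Letting $\gamma\to\infty$ in \eqref{est} shows that $u$ vanishes up to any time before which the data vanish.

For $t\ge T+1$ the coefficients are constant. Cutting off in time and applying the above to the constant coefficient problem, we see that $u\in e^{\gamma t}H^\infty$ for all $\gamma\ge\gamma_0(K)$.

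\textbf{4. Localization.} Extend $e^{-\gamma t}f$ and $e^{-\gamma t}g$ past $T$ by Seeley's operator, and solve the global problem. By Step 3, the result coincides in $t<T$ with any $H^\infty$ solution of \eqref{lin}. This proves existence and uniqueness. By \eqref{est} and \eqref{poinc}, it also proves (b) for smooth coefficients and solutions. The dependence on parameters follows from Step 1, applied to difference quotients.

In the general case of (b), approximate $u$ in $H^2$ by smooth functions that vanish in $t<0$, and mollify the coefficients. The bounds on the coefficients persist, and the data converge in the norms that appear in (b).
\end{proof}

\subsection{Estimates for the singular system}

In the rest of this section and in Sections \ref{S3} and \ref{S4}, we assume $\kappa\ge\kappa_c$, and all functions vanish in $t<0$. We set
\begin{align*}
\|V\|_k&:=\sum_{|\alpha|\le k}\|e^{x_d-\gamma t}\nabla^\alpha V\|_{L^2(\Omega_T)},&
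[V]_k&:=\sum_{|\alpha|\le k}\|e^{x_d}\nabla^\alpha V\|_{L^\infty(\Omega_T)},\\
\bn V_k&:=\sum_{|\alpha|\le k}\|e^{-\gamma t}\nabla^\alpha V\|_{L^2(b\Omega_T)},&
\tn V&:=\sup_{x_d\geq0}e^{x_d}\|V\|_{H^{s-1}(b\Omega_T)} .
\end{align*}
Since $s-1>\frac{d+1}2+2$, we have $[V]_2\le C\tn V$. We call $W$ \emph{$K$-admissible} if
\[
[W]_2+[\eps\partial_dW]_1+[\eps^2\partial_d^2W]_0\le K .
\]
All constants are uniform for $T\le T_0$.

\begin{prop}\label{singlin}
Let $W$ be $K$-admissible. Let $\bD$ and $\bb$ be real matrices such that $\bD$, $\nabla\bD$, $\eps\partial_d\bD$, $\bb$ and $\nabla\bb$ are bounded by $K$. For $\eps\le\eps_0(K)$ and $\gamma\ge\gamma_0(K)$, every solution $V\in e^{-x_d}H^2$ of
\[
\eps^{-1}\cL_\eps V+\ba(W)\cdot\nabla V+\bD V=F,\qquad (\eps^{-1}B+\bb)V|_{x_d=0}=H
\]
satisfies
\[
\gamma\|V\|_0^2+\bn V_0^2\le C(K)\big(\gamma^{-3}\|F\|_1^2+\gamma^{-2}\bn H_1^2\big).
\]
Here $V$ may consist of $n$ vectors, coupled only through $\bD$. If the coefficients have bounded derivatives of all orders, and $e^{x_d}F$ and $H$ lie in $H^\infty$, there is a unique solution in $e^{-x_d}H^\infty$.
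\end{prop}

\begin{proof}
Multiply the equations by $\eps$ and apply \eqref{shift}. The function $e^{x_d}V^\vartheta$ solves \eqref{lin} with
\[
v=\eps^{\kappa-1}W^\vartheta\ \ (v=0\text{ in the semilinear case}),\qquad D=D_0-I+\eps\bD^\vartheta,\qquad b=B+\eps\bb^\vartheta,
\]
and with data $\eps e^{x_d}F^\vartheta$ and $\eps H^\vartheta$. Each $x$-derivative of a coefficient costs at most a factor $1/\eps$. Hence
\[
|v|\le K\eps^2,\qquad |\partial_xv|\le CK\eps e^{-x_d},\qquad |\partial_x^2v|\le CK,
\]
and $D$ and $b$ are uniformly Lipschitz. So \eqref{small} holds for small $\eps$. Also $|\eps\partial_{x'}F^\vartheta|\le C|\nabla F|^\vartheta$, and likewise for $H$. Apply Proposition \ref{wp} and integrate in $\vartheta$. For existence, use the smooth dependence on $\vartheta$.
\end{proof}

The proposition remains true if the weight $e^{x_d}$ is omitted for $V$ and $F$. Only $W$ has to decay in $x_d$.

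\begin{lem}\label{diff}
Let $U$ and $U'$ be $K$-admissible, and suppose that $V:=U-U'$ lies in $e^{-x_d}H^2$. Put
\[
\mathcal R:=\|\cP_1(U)-\cP_1(U')\|_1+\bn{\cP_2(U)-\cP_2(U')}_1 .
\]
For $\eps\le\eps_0(K)$ and $\gamma\ge\gamma_0(K)$ we have $\|V\|_0\le C(K)\mathcal R$. If moreover $\|V\|_s+\|\cL_\eps V\|_{s-1}\le K'$, then
\[
\tn V\le C(K,K',\gamma)\,\mathcal R^{1/2s}.
\]
\end{lem}

\begin{proof}
Write $(\ba(U)-\ba(U'))\cdot\nabla U'+\bff(U)-\bff(U')=\bD V$ and $\bg(U)-\bg(U')=\bb V$. Here $\bD$ and $\bb$ are smooth functions of $(U,U',\nabla U')$ and $(U,U')$ respectively. Proposition \ref{singlin}, with $W=U$, gives the first claim.

For the second claim, note that the singular term in $\cL_\eps$ is $-\eps^{-1}\sum_m\omega_mP_m\partial_\theta$. This operator is skew-adjoint for the inner product $\sum_m(P_m\cdot,P_m\cdot)_{L^2(b\Omega_T)}$. Differentiate in $x_d$ the corresponding squared norm of $e^{x_d}\nabla^\alpha V$, for $|\alpha|\le s-1$, and integrate from $x_d$ to $\infty$. We find
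\[
\tn V^2\le C\big(\|V\|_s+\|\cL_\eps V\|_{s-1}\big)\|V\|_{s-1}.
\]
Finally, $\|V\|_{s-1}\le C\|V\|_0^{1/s}\|V\|_s^{1-1/s}$.
\end{proof}

\section{Profile equations}\label{S3}

\subsection{The amplitude equation}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
\textbf{1. The transport field.} We recall from \cite{CG} why $\mu_0\ne0$. Let $e(\zeta):=\sum_{m\in\cI}P_m(0,\zeta)P_me$, which lies in $\E^s(\zeta)$. Differentiation of the eigenvalue equation gives
\[
\partial_{\zeta_j}e(\beta)=-\sum_{m\in\cI}R_mA_j(0)P_me,\qquad\text{so}\qquad \mu_j=-\ell B\,\partial_{\zeta_j}e(\beta).
\]
Compute $\Delta$ in a basis whose first vector is $e(\zeta)$. Since $Be=0$ and $B\,\E^s(\beta)=\ker\ell$, the vector $(\mu_j)$ is a nonzero multiple of $\nabla\Delta(\beta)$. Thus $\mu_0\ne0$.

\textbf{2. The interaction term loses no derivative.} For $0\le k\le s$ we claim that
\begin{equation}\label{Qest}
\bn{\partial_\theta Q(a,\tilde a)}_k\le C\big(\|a\|_{W^{2,\infty}}\bn{\tilde a}_k+\|\tilde a\|_{W^{2,\infty}}\bn a_k\big),
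\end{equation}
and that for $k=0$ either term on the right suffices.

In \eqref{Q} the integral runs over $r\le CT_0$, and shifts into the past do not increase the weighted norms. The three frequencies $ln$, $ln'$ and $l(n+n')$ are comparable, and $\partial_\theta Q$ carries a factor of size at most $Cl^2$. Apply the Moser product estimate in $x'$ for each $l$. Put the factor $l^2$ on the function measured in $L^\infty$, using $l^2\|a_{ln}\|_{L^\infty}\le\|\partial_\theta^2a\|_{L^\infty}$, and put any further powers of $l$ on the other function. Summing the squares over $l$ gives \eqref{Qest}. The regularizing effect of interaction integrals was already used in \cite{CGW}.

\textbf{3. Iteration.} Given $a$, define $a^+$ by
\[
\sum_j\mu_j\partial_ja^++\mu a^+-2\ell\bg_0(e)\,a\,\partial_\theta a^+=\partial_\theta Q(a,a)-\ell\partial_\theta G,\qquad a^+=0\text{ in }t<0 .
\]
Let $R:=e^{-\gamma T_0}/C_S$, where $C_S$ is a Sobolev constant, so that $\|a\|_{W^{2,\infty}}\le\bn a_s/R$. Suppose $\bn a_s\le R$. The energy estimate for transport equations, Moser's commutator estimate and \eqref{Qest} give
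\[
\gamma\bn{a^+}_s\le C\big(\bn{a^+}_s+R+\bn G_{s+1}\big),
\]
with $C$ independent of $\gamma$. Fix $\gamma$ large. If $\bn G_{s+1}\le R$, the ball $\bn a_s\le R$ is invariant. On this ball the map $a\mapsto a^+$ is a contraction for $\bn\cdot_0$, by the case $k=0$ of \eqref{Qest}.

The fixed point solves \eqref{amp}. Its mean in $\theta$ solves a homogeneous transport equation, and so vanishes. The same $L^2$ estimate gives uniqueness in $H^s$. Finally, if $\bg_0=0$ and $Q=0$, then \eqref{amp} is a linear transport equation.
\end{proof}

\subsection{Corrected approximate solutions}

\begin{prop}\label{app}
Let $a\in H^s(b\Omega_T)$ solve \eqref{amp}. There is $K_0$ with the following property. For each $\delta\in(0,1]$ and each $\eps\le\eps(\delta)$, there is a $K_0$-admissible function $U^\delta\in e^{-x_d}H^\infty$ such that, for all $\gamma\geq1$,
\begin{gather*}
\|U^\delta\|_s+\|\cL_\eps U^\delta\|_{s-1}\le K_0,\\
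\|\cP_1(U^\delta)\|_1+\bn{\cP_2(U^\delta)-G}_1+\tn{U^\delta-U^0_\eps}\le K_0\delta .
\end{gather*}
\end{prop}

\begin{proof}
\textbf{1. Trigonometric approximation.} Choose real trigonometric polynomials $a^\delta$ and $G^\delta$ in $\theta$, with $H^\infty$ coefficients vanishing in $t<0$. We require that $a^\delta$ has mean zero and that $\|a^\delta-a\|_{H^s}+\|G^\delta-G\|_{H^{s+1}}\le\delta$.

The residual $r^\delta$ of the pair $(a^\delta,G^\delta)$ in \eqref{amp} is a trigonometric polynomial of mean zero. By \eqref{Qest} it is $O(\delta)$ in $H^{s-1}$. Replace $G^\delta$ by $G^\delta-|\ell|^{-2}\ell^T\partial_\theta^{-1}r^\delta$. Then $(a^\delta,G^\delta)$ solves \eqref{amp} exactly, and $G^\delta-G=O(\delta)$ in $H^{s-1}$.

\textbf{2. Correctors.} Define $V^0$ and the outgoing $\tau_m$ from $a^\delta$, as in Section \ref{S:prof}. Because \eqref{amp} holds, we can choose traces of the incoming $\tau_m$ so that the oscillating part of $BV^1+\bg_0(V^0)=G^\delta$ is satisfied. We extend these traces to $x_d>0$ by solving the incoming transport equations
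\[
X_m\tau_m=\bE_m\big(L\bR LV^0-\cN_0(V^0)\big).
\]
All these functions are supported in $x_d\le CT$.

Proposition \ref{wp}, with constant coefficients, provides $\underline V\in e^{-x_d}H^\infty$ such that $-L\underline V$ is the $(0,0)$ mode of $\cN_0(V^0)$ and $B\underline V|_{x_d=0}$ is the mean of $G^\delta-\bg_0(V^0)$. With $V^1$ given by \eqref{V1}, we now have $\bE(LV^1+\cN_0(V^0))=0$. Put $V^2:=-\bR(LV^1+\cN_0(V^0))$. All sums are finite, so \eqref{casc} holds with $G^\delta$ in place of $G$.

\textbf{3. Estimates.} Let $U^\delta:=(V^0+\eps V^1+\eps^2V^2)|_{\xi=x_d/\eps}$. Fix $\delta$ and let $\eps\to0$. Then $\cP_1(U^\delta)$, $\cP_2(U^\delta)-G^\delta$, $\cL_\eps U^\delta$ and $U^\delta-V^0|_{\xi=x_d/\eps}$ tend to zero in the weighted $L^2$ and $L^\infty$ norms, together with all their derivatives with respect to $\nabla$ and $\eps\partial_d$. The required bounds for $V^0|_{\xi=x_d/\eps}$ follow from \eqref{sigma}. They involve only $\|a^\delta\|_{H^s}$ and $\|a^\delta-a\|_{H^s}$.
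\end{proof}

\section{Iteration scheme and error analysis}\label{S4}

\subsection{The delayed scheme}

Choose a kernel in $C_c^\infty(\R^{d+1})$ that is supported in $\{1\le t\le2\}$, has integral one, and has vanishing first moments. For $0<h\le1$, let $S_h$ be convolution in $(x',\theta)$ with this kernel rescaled by $h$. If $U$ is known on $\Omega_{T'}$, then $S_hU$ is known on $\Omega_{T'+h}$. Writing $W:=S_hU$ and $Z:=U-W$, we have
\begin{equation}\label{moll}
[\nabla^iZ]_0\le Ch^{2-i}[U]_2\quad(0\le i\le2),\qquad \|W\|_{k+j}\le Ch^{-j}\|U\|_k ,
\end{equation}
and the same bounds hold on the boundary. We replace \eqref{sing} by its linearization at $W$:
\begin{equation}\label{delay}
\begin{split}
&\eps^{-1}\cL_\eps U+\cN^h=0,\\
&\eps^{-1}BU+\bg(W)+\bg'(W)Z=S_hG\quad\text{on }x_d=0,
\end{split}
\end{equation}
where
\[
\cN^h:=\ba(W)\cdot\nabla U+(\ba'(W)Z)\cdot\nabla W+\bff(W)+\bff'(W)Z .
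\]
On each time step of length $h$, this is a linear problem for $U$ with known coefficients.

\begin{prop}[Tame estimate]\label{tame}
Let $U\in e^{-x_d}H^\infty(\Omega_{T'})$ solve \eqref{delay}, with $T'\le T_0$ and $[U]_2\le K$. Then $U$ and $W$ are $K'$-admissible, with $K'=K'(K)$. Moreover, for $\eps\le\eps_0(K)$ and $\gamma\ge\gamma_0(K)$,
\begin{gather}
\|U\|_s+\bn U_s+\|\cL_\eps U\|_{s-1}\le C(K)\bn G_{s+1},\label{high}\\
\|\cP_1(U)\|_1+\bn{\cP_2(U)-G}_1\le C(K)\,h\,\bn G_{s+1}.\label{consist}
\end{gather}
The constants do not depend on $h$ or $T'$.
\end{prop}

\begin{proof}
\textbf{1. Normal derivatives.} The equation reads
\[
\eps\partial_dU=-\sum_jA_j(0)(\eps\partial_j+\beta_j\partial_\theta)U-\eps D_0U-\eps^2\cN^h .
\]
This bounds $[\eps\partial_dU]_1$, and hence $[\eps\partial_dW]_1$. Applying $\eps\partial_d$ once more bounds $[\eps^2\partial_d^2U]_0$, and hence $[\eps^2\partial_d^2W]_0$.

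\textbf{2. Commutators.} Let $|\alpha|=s$. In the Leibniz expansion of $\nabla^\alpha\cN^h$, each term has at most one factor of order $\ge s$. Since $U=W+Z$, we have
\begin{align*}
&(\ba'(W)\nabla^\alpha W)\cdot\nabla U+(\ba'(W)\nabla^\alpha Z)\cdot\nabla W\\
&\qquad=(\ba'(W)\nabla^\alpha U)\cdot\nabla W+(\ba'(W)\nabla^\alpha W)\cdot\nabla Z,
\end{align*}
and $\bff'(W)\nabla^\alpha W+\bff'(W)\nabla^\alpha Z=\bff'(W)\nabla^\alpha U$. Therefore
\[
\nabla^\alpha\cN^h=\ba(W)\cdot\nabla\nabla^\alpha U+(\bD\,\nabla^sU)_\alpha+R_\alpha+R'_\alpha ,
\]
where the terms are as follows. The vector $\nabla^sU$ collects all derivatives of order $s$, and $\bD$ is a smooth function of $(W,\nabla W)$. With $\Psi$ denoting smooth functions:
\begin{itemize}
\item $R_\alpha$ is a sum of terms $\Psi(W,\nabla W)\,\nabla^iZ\,\nabla^jW$ with $(i,j)$ equal to $(0,s)$, $(1,s)$ or $(0,s+1)$;
\item $R'_\alpha$ is a sum of products $\Psi(W)\prod_i\nabla^{\alpha_i}Y_i$ with $Y_i\in\{U,W,Z\}$, $|\alpha_i|\le s-1$ and $\sum_i|\alpha_i|\le s+1$.
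\end{itemize}

After one more derivative, the terms of $R_\alpha$ have $i\le2$ and $s\le j\le s+2-i$. By \eqref{moll} they are bounded by $C(K)h^{2-i}h^{s-j}\|U\|_s\le C(K)\|U\|_s$.

After one more derivative, the terms of $R'_\alpha$ have $|\alpha_i|\le s$ and $\sum|\alpha_i|\le s+2$. Factors of order at most two are bounded by $C(K)$. If at most one other factor is present, the product is bounded by $C(K)\|U\|_s$. Otherwise the remaining factors are derivatives of the $\nabla^2Y_i$, of total order at most $s-2$, and (M) of Appendix \ref{App} gives the same bound. Hence $\|R_\alpha\|_1+\|R'_\alpha\|_1\le C(K)\|U\|_s$.

In the same way, $\nabla^\alpha(\bg(W)+\bg'(W)Z)=\bg'(W)\nabla^\alpha U+R''_\alpha$, with $\bn{R''_\alpha}_1\le C(K)\bn U_s$.

\textbf{3. Absorption.} Apply Proposition \ref{singlin} to $\nabla^sU$, with this $\bD$ and with $\bb=\bg'(W)$. By \eqref{poinc}, the derivatives of order $s$ control those of lower order. Thus
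\[
\gamma\|U\|_s^2+\bn U_s^2\le C(K)\big(\gamma^{-3}\|U\|_s^2+\gamma^{-2}\bn U_s^2+\gamma^{-2}\bn G_{s+1}^2\big).
\]
For large $\gamma$ the first two terms on the right are absorbed. Since $\cL_\eps U=-\eps\cN^h$, the estimate (M) completes the proof of \eqref{high}.

Finally, $\cP_1(U)=\cN(U)-\cN^h$ is a Taylor remainder. It is a sum of terms $\Psi\,Z\,Z$ and $\Psi\,Z\,\nabla Z$, with $\Psi$ a smooth function of $(U,W,\nabla W)$. So $\|\cP_1(U)\|_1\le C(K)[Z]_1\|Z\|_2\le C(K)h\|U\|_s$. The boundary term is treated in the same way, using also $\bn{S_hG-G}_1\le Ch\bn G_2$.
\end{proof}

\subsection{Error analysis}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Take $K_0$ from Proposition \ref{app} and put $K:=K_0+1$. Fix $\gamma$, and restrict $\eps$, so that Propositions \ref{singlin} and \ref{tame} and Lemma \ref{diff} apply with the resulting constants. Below, $C$ is independent of $\eps$, $h$, $\delta$ and $T'$.

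\textbf{1. The scheme reaches time $T$.} Suppose that $U$ solves \eqref{delay} on $\Omega_{T'}$, with $T'\le T$ and $[U]_2\le K$. Let $\eps\le\eps(\delta)$. Propositions \ref{app} and \ref{tame} allow us to apply Lemma \ref{diff} to $U$ and $U^\delta$. This gives, on $\Omega_{T'}$,
\begin{equation}\label{boot}
[U-U^\delta]_2\le C\tn{U-U^\delta}\le C(h+\delta)^{1/2s}.
\end{equation}
Fix $\delta$ and $h_0$ so small that the right side is at most $1/2$ for $h\le h_0$. Then $[U]_2\le K$ implies $[U]_2\le K-1/2$.

Start from $U=0$ on $\Omega_0$. If $U$ has been constructed on $\Omega_{T'}$ with $[U]_2\le K$, then $S_hU$ is smooth and admissible up to time $T'':=\min(T'+h,T)$. Proposition \ref{singlin} extends $U$ to a smooth solution of \eqref{delay} on $\Omega_{T''}$. The norm $[U]_2$ depends continuously on the final time, so the implication above keeps it below $K-1/2$. After finitely many steps we obtain a solution $U^h$ on $\Omega_T$.

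\textbf{2. The limit $h\to0$.} By \eqref{high}, \eqref{consist} and Lemma \ref{diff},
\[
\tn{U^h-U^{h'}}\le C(h+h')^{1/2s}.
\]
The limit $U_\eps$ solves \eqref{sing}. It satisfies \eqref{high} and $[U_\eps]_2\le K-1/2$, so it is bounded in $E^{s-1}_T$. As in Step 1 of the proof of Proposition \ref{tame}, it is admissible. It is of class $C^1$ in all variables.

\textbf{3. Convergence.} Now let $\delta>0$ be arbitrary. For $\eps\le\eps(\delta)$, Lemma \ref{diff} and Proposition \ref{app} give
\[
\tn{U_\eps-U^0_\eps}\le\tn{U_\eps-U^\delta}+\tn{U^\delta-U^0_\eps}\le C\delta^{1/2s}.
\]
Hence $\tn{U_\eps-U^0_\eps}\to0$. Setting $\theta=\beta\cdot x'/\eps$ gives the statement about $v_\eps$.

\textbf{4. Uniqueness.} Let $U'\in E^{s-1}_T$ be another solution, and suppose that it agrees with $U_\eps$ up to a time $T'<T$. The derivatives $\nabla^\alpha U'$, $|\alpha|\le2$, are uniformly H\"older continuous in $t$. So the sum of their sup norms stays below $K$ for a short time after $T'$, and the equation then bounds $\eps\partial_dU'$ and $\eps\partial_d\nabla U'$. The first part of the proof of Lemma \ref{diff} applies without the weight $e^{x_d}$, since only $U_\eps$ has to decay. It shows that $U'=U_\eps$ beyond $T'$.
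\end{proof}

\section{An example of instability above the critical amplitude}\label{S5}

In this section $1<\kappa<\kappa_c$ and $d=2$, and we write $x$ for the normal variable.

\subsection{The system}

Let $\sS=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sA=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Take $c_1=17$, $c_2=19$, and $(\iota_1,\iota_2)=(\sqrt2,\sqrt3)/n_0$, where $n_0$ is a large integer. Define
\begin{align*}
L_0&:=\partial_t+10\,\partial_x+30(\sS\partial_x+\sA\partial_y),\\
L_j&:=\partial_t+c_j\sS\Big(\partial_x+\iota_j\big(\partial_t-\tfrac53c_j\partial_y\big)\Big)+c_j\sA\partial_y,\qquad j=1,2 .
\end{align*}
The unknown is $v=(u,w^1,w^2)\in(\R^2)^3$, and the system is
\begin{equation}\label{ex}
L_0u=0,\qquad L_1w^1+q\,w^2=0,\qquad L_2w^2+q\,w^1=0 .
\end{equation}
We take $q:=u_1$ in the semilinear case and $q:=\partial_yu_1$ in the quasilinear case. The boundary operator and the frequency are
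\[
Bv:=\big(u_1+u_2,\ \ w^1_2+\tfrac13w^1_1,\ \ w_2^2+\tfrac13w^2_1\big),\qquad\beta:=(180,6).
\]

After multiplication of the last two equations by $(I+c_j\iota_j\sS)^{-1}$, the system has the form \eqref{main}. Its principal part is block triangular, with constant diagonal blocks. For $\iota_j=0$ the characteristic speeds at $k=(\eta,\xi)$ are $10\xi\pm30|k|$, $\pm19|k|$ and $\pm17|k|$, which are distinct. So the system is strictly hyperbolic for large $n_0$, and $p=3$.

In each block the stable subspace is spanned by a vector $(1,r)$. Eliminating the normal frequency, and using the energy identity to select the decaying root, we find
\begin{equation}\label{roots}
z=-10\eta\Big(r_0+\frac2{r_0}\Big),\quad|r_0|\le\sqrt2;\qquad 2z=-c_j\eta\Big(r_j+\frac1{r_j}\Big),\quad|r_j|\le1 .
\end{equation}
When $\eta=0$, all three numbers $r$ are zero. Thus $\Delta=(1+r_0)(\frac13+r_1)(\frac13+r_2)$. It vanishes exactly on the three distinct lines
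\[
z=30\eta,\qquad z=\tfrac{85}3\eta,\qquad z=\tfrac{95}3\eta,
\]
and these zeros are simple. The lines lie in $\cH=\{|\tau|>20\sqrt2\,|\eta|\}$, because $(85/3)^2>800$. Assumptions \ref{A1}--\ref{A3} therefore hold.

At $\beta$ the normal frequencies are
\[
0,\qquad \tfrac92,\qquad -10\iota_1\pm\tfrac6{17}\sqrt{611},\qquad 10\iota_2\pm\tfrac{42}{19}\sqrt{11}.
\]
For each $m$, the five differences $\omega_k-\omega_m$ are algebraic numbers that are linearly independent over $\mathbb Q$. Liouville's inequality gives Theorem \ref{T2}(a). The only purpose of the parameters $\iota_j$ is to secure this property.

\subsection{The amplified wave}

Let $\mathcal K=[0,1]\times[-1,1]$. Choose a real smooth function $A(t,y)$ that is supported in $\mathcal K$ and equals a nonzero constant on each of a sequence of open discs accumulating at $t=0$. We call these discs \emph{plateaus}. The function $A$ can be taken arbitrarily small. We use the data
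\begin{equation}\label{data}
G=\big(3(\partial_t-30\partial_y)A\,\cos\theta,\ \ g_1\cos\theta+g_2\sin\theta,\ \ 0\big).
\end{equation}
Here $(g_1,g_2)$ belongs to the Fr\'echet space $\mathcal D$ of pairs of real smooth functions supported in $\mathcal K$.

Apply Proposition \ref{wp} first to $u$ and then to $w=(w^1,w^2)$. For each $\eps$ it gives a unique solution in $H^\infty(t<1)$. The function $q$ is independent of $(g_1,g_2)$, and $w$ depends linearly and continuously on $(g_1,g_2)$.

\begin{lem}\label{pump}
In $t<1$ we have $|q|\le C\eps^{\kappa-\kappa_c+1}$. Let $x'_*$ be a point of a plateau. There are constants $c>0$ and $\theta_*$ such that, in a fixed neighborhood of $(x'_*,0)$,
\[
q=c\,\eps^{\kappa-\kappa_c+1}\cos(\beta\cdot x'/\eps+\theta_*)+O(\eps^\infty).
\]
\end{lem}

\begin{proof}
Let $\Box:=(\partial_t+10\partial_x)^2-900(\partial_x^2+\partial_y^2)$ and
\[
\mathbf P\Psi:=\big((2\partial_t-40\partial_x-30\partial_y)\Psi,\ (\partial_t+40\partial_x-60\partial_y)\Psi\big).
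\]
Then $L_0\mathbf P\Psi=(2,1)\,\Box\Psi$, and the two components of $\mathbf P\Psi$ add up to $3(\partial_t-30\partial_y)\Psi$.

Take $\Psi=\eps^\kappa e^{i\beta\cdot x'/\eps}\sum_{k\le n}\eps^kA_k$. The $A_k$ vanish in $t<0$ and solve
\[
360i\,(\partial_t+10\partial_x-30\partial_y)A_k=-\Box A_{k-1},\qquad A_{-1}=0,
\]
with $A_0=A$ and $A_k=0$ for $k\ge1$ on $x=0$. The function $\re\mathbf P\Psi$ satisfies the boundary condition for $u$ exactly. It satisfies $L_0u=0$ up to an error that is smaller than any given power of $\eps$, in any given Sobolev norm, once $n$ is large. By Proposition \ref{wp} it approximates $u$ in the same sense.

On the tube of rays issuing from a plateau, $A_0$ is constant and $A_k=0$ for $k\ge1$. There the first component of $\mathbf P\Psi$ is $180i\,\eps^{\kappa-1}A_0e^{i\beta\cdot x'/\eps}$. The lemma follows.
\end{proof}

\subsection{A growing mode}

The next lemma concerns the periodic problem seen by $w$ near a plateau, written in the fast variables.

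\begin{lem}\label{mode}
There are $\lambda_0,c_0>0$ such that, for all small $h>0$, the problem
\begin{equation}\label{per}
L_jW^j+2h^2\cos(\beta\cdot x')\,W^{3-j}=0,\qquad W^j_2+\tfrac13W^j_1=0\ \text{ on }x=0\qquad(j=1,2)
\end{equation}
has a complex solution $W\in H^1_{loc}$ in $t\le0$ that satisfies
\begin{gather}
\|W(t,y,\cdot)\|_{L^2(\R_+)}\le C_k\,h^{-1/2}e^{\lambda_0ht/2}(1+h|y|)^{-k}\quad\text{for every }k,\label{decay}\\
\re\big(e^{-i(85t+3y)}W_1^1(t,y,0)\big)\ge\tfrac12\quad\text{when }h(|t|+|y|)\le c_0 .\label{trace}
\end{gather}
The same is true if the $\iota_j$ are replaced by $-\iota_j$.
\end{lem}

\begin{proof}
\textbf{1. Floquet modes.} We look for solutions $W^j=\sum_{n\in\Z}e^{i(z_nt+\eta_ny)}W^j_n(x)$, where
\[
z_n=85+180n-ih\lambda,\qquad\eta_n=3+6n+h\vartheta .
\]
Here $\lambda$ lies in a closed disc in $\{\re\lambda>0\}$, and $\vartheta$ is complex and small. The equations become
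\begin{equation}\label{ode}
c_j\sS\,\partial_xW^j_n+iM^j_nW^j_n=f^j_n:=-h^2\big(W^{3-j}_{n-1}+W^{3-j}_{n+1}\big).
\end{equation}
The matrix $M^j_n$ is complex symmetric, and the Hermitian part of $iM^j_n$ is at least $ch$.

For the moment regard $f\in L^2$ and $\varphi:=W_1(0)$ as given, and drop the indices. There is a unique $L^2$ solution of \eqref{ode}. The energy identity gives, uniformly in $n$,
\begin{equation}\label{diss}
h\|W\|_{L^2}^2+|W_2(0)|^2\le C\big(|\varphi|^2+h^{-1}\|f\|_{L^2}^2\big).
\end{equation}
The homogeneous solutions are $(1,r)e^{i\xi^{in}x}$, which decays, and $(r,1)e^{i\xi^{out}x}$, which grows. Here $r=r_j(z_n,\eta_n)$. Multiplying \eqref{ode} by $(r,1)e^{-i\xi^{out}x}$ and integrating, we get
\begin{equation}\label{refl}
W_2(0)=r\varphi+\frac1{c_j}\int_0^\infty e^{-i\xi^{out}x}\,(r,1)\cdot f\,dx .
\end{equation}

Now restore the coupling. We work with sequences that are square summable against the weight $(1+|n|)^4$. By \eqref{diss}, the coupled system with prescribed $\varphi=(\varphi^j_n)$ is solved by a Neumann series whose ratio is $O(h)$. Its solution satisfies $\|W\|\le Ch^{-1/2}\|\varphi\|$. The boundary condition in \eqref{per} takes the form
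\begin{equation}\label{disp}
\big(\tfrac13+r+h\Theta+O(h^2)\big)\varphi=0 .
\end{equation}
In this equation $r$ is diagonal, $\Theta$ is uniformly bounded, and all operators are holomorphic in $(\lambda,\vartheta)$. The operator $\Theta$ links $(j,n)$ only to $(3-j,n\pm1)$. By \eqref{refl}, the corresponding entry of $h\Theta$ is
\begin{equation}\label{entry}
-\frac{h^2\,(r+r')}{i\,c_j\,(\xi^{out}-\xi'^{\,in})},
\end{equation}
where the primes refer to the index $(3-j,n\pm1)$.

\textbf{2. Reduction to two modes.} We have $z_n/\eta_n=30-5/(3+6n)+O(h)$. By \eqref{roots}, the entries $\frac13+r$ are therefore bounded away from zero, except at two indices:
\[
(j,n)=(1,0),\ \text{with frequency }(85,3);\qquad (j,n)=(2,-1),\ \text{with frequency }(-95,-3).
\]
Solving \eqref{disp} for the other components expresses them as $O(h)$ times these two. What remains is a $2\times2$ system with matrix $h(\mathsf M(\lambda,\vartheta)+O(h))$, holomorphic in $(\lambda,\vartheta)$. We compute $\mathsf M(\lambda,0)$.

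At both indices $r=-\frac13+O(h)$, and \eqref{roots} gives $\partial_zr=1/(4c_j\eta)$ at $h=0$. The normal frequencies are
\[
\pm\sqrt{z^2/c_j^2-\eta^2}-\iota_j\big(z-\tfrac53c_j\eta\big).
\]
At $h=0$ they are $(\xi^{in},\xi^{out})=(-4,4)$ for the first index and $(4,-4)$ for the second. So each incoming mode is resonant with the other outgoing mode. In both cases $\partial_z\xi^{out}=\frac5{4c_j}-\iota_j$ and $\partial_z\xi^{in}=-\frac5{4c_j}-\iota_j$. At $\vartheta=0$ it follows that
\[
i(\xi^{out}-\xi'^{\,in})=h\lambda\varpi_j+O(h^2),\qquad \varpi_j=\frac54\Big(\frac1{c_1}+\frac1{c_2}\Big)+O(1/n_0)>0 .
\]
With \eqref{entry} we obtain
\[
\mathsf M(\lambda,0)=\begin{pmatrix}-\dfrac{i\lambda}{12c_1}&\dfrac2{3c_1\varpi_1\lambda}\\[10pt]\dfrac2{3c_2\varpi_2\lambda}&\dfrac{i\lambda}{12c_2}\end{pmatrix}.
\]
Its determinant has a simple zero at $\lambda_0:=(64/\varpi_1\varpi_2)^{1/4}>0$.

Take the disc $|\lambda-\lambda_0|\le\lambda_0/2$. By Rouch\'e's theorem there is $\vartheta_0>0$ such that, for small $h$, the determinant of the reduced system has a simple zero $\lambda_h(\vartheta)$ in this disc, holomorphic in $|\vartheta|<\vartheta_0$. All entries of $\mathsf M(\lambda_0,0)$ are nonzero, so the null vector can be normalized by $\varphi^1_0=1$. It is then holomorphic in $\vartheta$ and uniformly bounded. We obtain exact solutions $W_\vartheta$ of \eqref{per}.

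\textbf{3. A wave packet.} Let $W:=\int\chi(\vartheta)W_\vartheta\,d\vartheta$, where $\chi\in C_c^\infty(-\vartheta_0/2,\vartheta_0/2)$ is nonnegative and has integral one. For $t\le0$, the function $e^{-ih\vartheta y}W_\vartheta(t,y,\cdot)$ is holomorphic in $\vartheta$, and its $L^2$ norm is at most $Ch^{-1/2}e^{\lambda_0ht/2}$. Integration by parts in $\vartheta$ and Cauchy's estimates give \eqref{decay}.

Since $\varphi^1_n=O(h)$ for $n\ne0$, in the weighted norm, we have
\[
e^{-i(85t+3y)}W^1_1(t,y,0)=\int\chi(\vartheta)\,e^{h(\lambda_h(\vartheta)t+i\vartheta y)}\,d\vartheta+O(h).
\]
This gives \eqref{trace}. The signs of the $\iota_j$ played no role.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(b)}

\textbf{1. Reduction to a polynomial estimate.} For $n\geq1$, let $\mathcal F_n$ be the set of $(g_1,g_2)\in\mathcal D$ such that
\[
\eps^n\|w\|_{L^\infty(t<1/n)}\le n\qquad\text{for all }\eps\le1/n .
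\]
These sets are closed. If none of them has an interior point, Baire's theorem gives arbitrarily small pairs outside all of them. The corresponding data \eqref{data} then prove the theorem.

Suppose instead that some $\mathcal F_n$ has an interior point, and put $T=1/n$. By linearity there is $k$ such that $\|w\|_{L^\infty(t<T)}\le C\eps^{-n}\|(g_1,g_2)\|_{C^k}$ for $\eps\le1/n$. Any smooth $g$ supported in $\mathcal K$ is the boundary datum of $w^1$ for the choice
\[
(g_1,g_2)=\eps^{-\kappa}g\,\big(\cos(\beta\cdot x'/\eps),\ \sin(\beta\cdot x'/\eps)\big).
\]
Hence, for some $n'$ and for all complex $g$ supported in $\mathcal K$, the solution with datum $(g,0)$ satisfies
\begin{equation}\label{poly}
\|w\|_{L^\infty(t<T)}\le C\eps^{-n'}\|g\|_{C^k}.
\end{equation}
We show that this is impossible.

\textbf{2. An adjoint solution.} Choose a point of a plateau with $t<T$. Moving it by $O(\eps)$, we obtain a point $x_1'=(t_1,y_1)$ such that, in a fixed neighborhood of $(x_1',0)$, Lemma \ref{pump} reads
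\[
q=q_{per}+O(\eps^\infty),\qquad q_{per}:=\frac{2h^2}\eps\cos\frac{\beta\cdot(x'-x_1')}\eps,\qquad 2h^2=c\,\eps^{\kappa-\kappa_c+2}.
\]
Because $1<\kappa<\kappa_c$, we have $h\to0$, while
\[
\Gamma:=h/\eps=c'\eps^{-(\kappa_c-\kappa)/2}\longrightarrow\infty .
\]
Let $W$ be given by Lemma \ref{mode} with $-\iota_j$ in place of $\iota_j$. For $t\ge t_1$ put
\[
V^j(t,y,x):=\sA W^j\Big(\frac{t_1-t}\eps,\frac{y_1-y}\eps,\frac x\eps\Big).
\]
Since $\sS\sA=-\sA\sS$, we have $L_jV^j=q_{per}V^{3-j}$. On $x=0$ we have $V^j_1+\frac13V^j_2=0$.

\textbf{3. Green's formula.} Let $\chi\ge0$ be a nonzero test function supported in $\{t>0,\ |t|+|y|<c_0\}$. Take
\[
g(x'):=\chi\big(\Gamma(x'-x_1')\big)\,e^{i(85(t-t_1)+3(y-y_1))/\eps}.
\]
By \eqref{poly}, the corresponding solution $w$ is bounded in $t<T$ by a power of $1/\eps$. By Proposition \ref{wp}, it vanishes for $t<t_1$. The operators $L_j$ are symmetric hyperbolic, so $w$ also vanishes for $x>C(t-t_1)$.

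Fix $\tau_0>0$, independent of $\eps$, such that $t_2:=t_1+\tau_0<T$ and $q-q_{per}=O(\eps^\infty)$ on the box
\[
\{t_1\le t\le t_2,\ |y-y_1|\le\tau_0,\ x\le C\tau_0\}.
\]
The boundary conditions give $\sS w^1\cdot V^1=-gV^1_2$ and $\sS w^2\cdot V^2=0$ on $x=0$. Integration by parts over $t_1<t<t_2$ therefore yields
\begin{align*}
c_1\int_{x=0}gV_2^1\,dt\,dy={}&\int(q_{per}-q)(w^1\cdot V^2+w^2\cdot V^1)\,dt\,dy\,dx\\
&-\sum_j\int_{t=t_2}(I+c_j\iota_j\sS)w^j\cdot V^j\,dy\,dx .
\end{align*}

By \eqref{trace}, the real part of the left side is at least $c\,\Gamma^{-2}\ge c\,\eps^2$. On the right side, $w$, $q$ and $q_{per}$ are bounded by powers of $1/\eps$, and $w$ is supported in $x\le C\tau_0$. By \eqref{decay}, the last term contains the factor $e^{-\lambda_0\Gamma\tau_0/2}$, so it is $O(\eps^\infty)$. The part of the first term over $|y-y_1|>\tau_0$ is $O(\eps^\infty)$, again by \eqref{decay}. The rest of the first term is $O(\eps^\infty)$ by the choice of the box. For small $\eps$ this is a contradiction. \qed

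\appendix
\section{Paradifferential calculus and symmetrizers}\label{App}

We list the known results used above. For $k\in\{0,1,2\}$, the class $\Gamma^m_k$ consists of the symbols $a(x',\xi',\gamma)$, defined for $\gamma\ge1$, such that
\[
\|\partial_{\xi'}^\alpha a(\cdot,\xi',\gamma)\|_{W^{k,\infty}}\le C_\alpha\Lambda^{m-|\alpha|}\qquad\text{for all }\alpha .
\]
An operator has order $m$ if $\langle Tu\rangle_\sigma\le C_\sigma\langle u\rangle_{\sigma+m}$ for all $\sigma$, uniformly in $\gamma$. The paradifferential operators $T_a$ with parameter $\gamma$ have the following properties; see \cite[Appendix B]{CS1}, \cite{M2} and \cite[Appendix C]{BS}. All constants are controlled by finitely many seminorms of the symbols, and $x_d$ is a parameter.

\begin{itemize}
\item[(P1)] If $a\in\Gamma^m_0$, then $T_a$ has order $m$, and its norm is bounded by a seminorm of $a$. If $b$ does not depend on $x'$, then $T_b$ is the Fourier multiplier $b$, and $T_aT_b=T_{ab}$.
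\item[(P2)] If $a\in\Gamma_1^m$ and $b\in\Gamma_1^{m'}$, then $T_aT_b-T_{ab}$ has order $m+m'-1$, and $T_a^*-T_{a^*}$ has order $m-1$.
\item[(P3)] If $a\in\Gamma_2^m$ and $b\in\Gamma_2^{m'}$, then $T_aT_b-T_{ab-i\partial_{\xi'}a\cdot\partial_{x'}b}$ has order $m+m'-2$.
\item[(P4)] If $a\in\Gamma^0_1$ and $\re a\ge c>0$, then $\re(T_au,u)\ge\frac c2\langle u\rangle_0^2$ for large $\gamma$.
\item[(P5)] If $a\in W^{1,\infty}$, then $\langle(a-T_a)u\rangle_1\le C\langle u\rangle_0$. If $a\in W^{2,\infty}$, then $\langle(a-T_a)(\gamma,\partial_{x'})u\rangle_1\le C\langle u\rangle_0$. If $a$ has bounded derivatives of all orders, then $a-T_a$ has every negative order.
\end{itemize}

The next statement is Kreiss's construction of symmetrizers \cite{K,CP}. It applies under Assumptions \ref{A1} and \ref{A2} by \cite{M1}; see also \cite{M2,MZ}. It does not involve the boundary condition.

\begin{itemize}
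\item[(K)] Let $\zeta_0\in\Sigma$, let $\Pi$ be a projector onto $\E^s(\zeta_0)$, and let $k\ge1$. On a neighborhood of $(0,\zeta_0)$ in $\R^N\times\Sigma$ there are smooth matrices $R$, $V$, $H_1$, $H_2$ with the following properties. The matrix $R$ is Hermitian, $V$ is invertible, $H_1$ and $H_2$ are positive definite, and
\[
\re(R\cA)=V^*\operatorname{diag}(\gamma H_1,H_2)V,\qquad (Ru,u)\ge k|(I-\Pi)u|^2-|\Pi u|^2 .
\]
\end{itemize}
In particular, let $C_0$ be a matrix, with any number of rows, that is injective on $\E^s(\zeta_0)$. Taking $k$ large, we get $R+CC_0^*C_0\ge c$ for some $C,c>0$.

Finally we use the weighted Gagliardo--Nirenberg--Moser inequality \cite{M2}, combined with \eqref{poinc}.

\begin{itemize}
\item[(M)] Let $Y_1,\dots,Y_r$ be functions on $b\Omega_T$ that vanish in $t<0$, and suppose $\sum_i|\alpha_i|\le k$. Then, uniformly in $\gamma\ge1$ and $T$,
\[
\Big\|e^{-\gamma t}\prod_i\nabla^{\alpha_i}Y_i\Big\|_{L^2}\le C\sum_i\bn{Y_i}_k\prod_{j\ne i}\|Y_j\|_{L^\infty}.
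\]
\end{itemize}

\end{document}
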